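\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\noindent
{\LARGE\bf Elementary derivation of point symmetry group\\ of Burgers system\par}

\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
We give a short proof of the theorem of Kontogiorgis, Popovych and Sophocleous
on the complete point symmetry group of the two-dimensional Burgers system.
The group is read off from a single chain-rule identity.
Neither the maximal Lie invariance algebra nor any theory of Lie algebras is needed,
and this algebra is obtained as a corollary.
The proof is the same in every space dimension.
\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Burgers system in space dimension $n\geqslant1$ is
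\begin{gather}\label{eq:Burgers}
u_t+(u\cdot\nabla)u-\Delta u=0,
\end{gather}
where $u=(u^1,\dots,u^n)^{\mathsf T}$ depends on~$t$ and $x=(x_1,\dots,x_n)^{\mathsf T}$.
Its multidimensional versions go back to Cole~\cite{cole1951}.
For $n=2$, Tamizhmani and Punithavathi~\cite{tami1991} computed its maximal Lie invariance algebra~$\mathfrak g$.
Kontogiorgis, Popovych and Sophocleous \cite[Theorem~1, Corollaries~2 and~3]{kont2019} then determined all its point symmetries,
showing that they are generated by the flows of~$\mathfrak g$ and one reflection.

Their proof, which is the only one for $n=2$ that we know of, refines Hydon's algebraic method~\cite{hydo2000}.
It takes as input the maximality of~$\mathfrak g$, that is, the solution of the infinitesimal determining equations.
The automorphisms of~$\mathfrak g$ are normalized using the Levi--Malcev theorem and the automorphisms of ${\rm sl}(2,\mathbb R)$,
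and the remaining ones are computed.
Several dozen equations are then solved to realize them by point transformations,
and the resulting candidates are substituted into the system.

The present paper shows that a well-organized substitution suffices on its own.
We write~\eqref{eq:Burgers} as $Lu=0$ with the scalar operator $L=\p_t+u\cdot\nabla-\Delta$
and apply~$L$ to the relation that defines the transformed solution.
New derivatives never have to be expressed in terms of old ones for a general point transformation,
which is what usually makes such computations long.
The only external result used beyond calculus and linear algebra is the Cauchy--Kovalevskaya theorem.

The argument is an instance of the direct method~\cite{king1998}, and its ingredients have precedents.
Restrictions of the kind $\tilde t=T(t)$, $\tilde x=X(t,x)$ are known for scalar quasilinear parabolic equations~\cite{king1998,prok2005};
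see~\cite{blum1990,kont2017} for infinitesimal results of this type.
The chain rule for~$L$ is the analytic form of It\^o's formula,
a standard tool for symmetries of stochastic differential equations~\cite{deve2019}.
The concluding integration parallels those for the free Schr\"odinger equation~\cite{nied1972},
for fluid dynamics~\cite{orai2001} and for the heat equation~\cite{kova2023}.
The group for $n=1$ is well known; see \cite[Section~7]{kova2023} and references therein.
None of these results is assumed below.

Section~\ref{sec:ChainRule} fixes the setting and records the chain-rule identity.
The theorem and its corollaries are proved in Section~\ref{sec:Group}.
Section~\ref{sec:Conclusion} explains where the simplification comes from.

\section{Point transformations and chain rule}\label{sec:ChainRule}

A \emph{point symmetry} of~\eqref{eq:Burgers} is a smooth diffeomorphism
\[
\Phi\colon\quad(\tilde t,\tilde x,\tilde u)=(T,X,U)(t,x,u)
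\]
between connected open subsets of~$\mathbb R^{1+2n}$ with the following property:
if $\Phi$ maps the graph of a function~$u(t,x)$ onto the graph of a function~$\tilde u(\tilde t,\tilde x)$,
then $u$ is a solution if and only if $\tilde u$ is.%
\footnote{Either implication alone defines the same class.
Steps~1--4 below use only that $u$ is a solution when $\tilde u$ is, and Step~5 then gives the equivalence.
For the opposite implication, apply this to~$\Phi^{-1}$.}
Repeated indices are summed, $i,j,k\in\{1,\dots,n\}$, the subscripts~$x$ and~$u$ indicate Jacobian matrices,
and $E=(E_{jk})$ is the identity matrix.
Two standard facts justify splitting with respect to derivatives.

\medskip\noindent
(a) \emph{Any values of~$u$ and its derivatives up to order two at a point that satisfy~\eqref{eq:Burgers} are attained by a local solution}
(cf.\ \cite[Section~2.6]{olve1993}).
Indeed, when solved for~$u_{x_1x_1}$, the system is analytic and of Kovalevskaya form.
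By the Cauchy--Kovalevskaya theorem it has a local solution for any analytic data $u$, $u_{x_1}$ on a hyperplane $x_1={\rm const}$.
Take these data from the quadratic polynomial with the prescribed values.
The data fix all the values except~$u_{x_1x_1}$, which is fixed by the system.

\medskip\noindent
(b) At a given point $(t,x,u)$, call a slope $(u_t,u_x)$ \emph{regular} if ${\rm d}\Phi$ maps the plane with this slope
to a plane transversal to the $\tilde u$-space, so that graphs with this slope are locally mapped to graphs.
\emph{Regular slopes form a dense open set, which ${\rm d}\Phi$ maps homeomorphically onto an open set of slopes $(\tilde u_{\tilde t},\tilde u_{\tilde x})$.}
Indeed, regularity is the nonvanishing of a determinant that is polynomial in the slope.
This polynomial is nonzero because the $u$-space and the preimage of the $\tilde u$-space under~${\rm d}\Phi$,
being of equal dimension, have a common complement.

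\medskip
Given a function $u(t,x)$, put $L=\p_t+u\cdot\nabla-\Delta$ and $p=u_x$, with columns $p_i=u_{x_i}$.
For any tuple $z=(z^a)$ of functions of~$(t,x)$, the chain rule gives
\[
Lf(z)=f_{z^a}Lz^a-f_{z^az^b}\,\nabla z^a\cdot\nabla z^b.
\]
We use this formula twice.
The operators $L$ and~$\nabla$ act on a function $F(t,x,u)$ after the substitution $u=u(t,x)$,
whereas subscripts of~$F$ denote partial derivatives taken before it.
If $u$ is a solution, then $Lt=1$, $Lx=u$ and $Lu=0$, whence
\begin{gather}\label{eq:LF}
LF=F_t+F_xu-F_{x_ix_i}-2F_{x_iu}\,p_i-F_{uu}(p_i,p_i).
\end{gather}
Thus \emph{on solutions both $LF$ and $\nabla F=F_x+F_up$ depend only on $(t,x,u,p)$}.
Next, if $\Phi$ maps the graph of any function~$u$ to the graph of~$\tilde u$, then $U=\tilde u(T,X)$ along the former graph, and so
\begin{gather}\label{eq:Main}
LU=\tilde u_{\tilde t}\,LT+\tilde u_{\tilde x}\,LX-\tilde u_{\tilde t\tilde t}\,|\nabla T|^2
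-2\tilde u_{\tilde t\tilde x_j}\nabla T\cdot\nabla X^j-\tilde u_{\tilde x_j\tilde x_k}\nabla X^j\cdot\nabla X^k.
\end{gather}

\section{Complete point symmetry group and its Lie algebra}\label{sec:Group}

Let $\mathfrak g$ denote the span of the vector fields
\begin{gather*}
P^t=\p_t,\quad
D=2t\p_t+x_i\p_{x_i}-u^i\p_{u^i},\quad
\Pi=t^2\p_t+tx_i\p_{x_i}+(x_i-tu^i)\p_{u^i},\\
J^{ij}=x_i\p_{x_j}-x_j\p_{x_i}+u^i\p_{u^j}-u^j\p_{u^i}\ \ (i<j),\quad
P^i=\p_{x_i},\quad
G^i=t\p_{x_i}+\p_{u^i}.
\end{gather*}
For $n=2$, the following assertion is Theorem~1 of~\cite{kont2019} together with Corollary~3 therein.

\begin{theorem}\label{thm:Group}
The complete point symmetry group~$G$ of the system~\eqref{eq:Burgers} is formed, up to restriction of domains, by the transformations
\begin{gather}\label{eq:Group}
\tilde t=\frac{\alpha t+\beta}{\gamma t+\delta},\quad
\tilde x=\frac{Ox}{\gamma t+\delta}+\frac{\alpha t+\beta}{\gamma t+\delta}\,\mu+\nu,\quad
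\tilde u=(\gamma t+\delta)Ou-\gamma Ox+\mu,
\end{gather}
where $\alpha\delta-\beta\gamma=1$, $O\in{\rm O}(n)$ and $\mu,\nu\in\mathbb R^n$.
It is generated by the flows of vector fields from~$\mathfrak g$ and the reflection that changes the signs of~$x_1$ and~$u^1$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a point symmetry.
Its domain is connected and the maps~\eqref{eq:Group} are rational,
so it suffices to derive the form~\eqref{eq:Group} on each open box in the domain.

\medskip\noindent
1.\ \emph{The component $T$.}
Fix a point and a regular slope.
By~(a), there are solutions~$\tilde u$ with the corresponding slope
whose derivatives up to order two at the image point differ only in~$\tilde u_{\tilde t\tilde t}$.
Their preimages are solutions with the same~$p$.
Hence the coefficient $|\nabla T|^2$ in~\eqref{eq:Main} vanishes.
Thus $T_x+T_up=0$ for a dense set of~$p$, so $T=T(t)$, and $T_t\ne0$ since $\Phi$ is a diffeomorphism.

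\medskip\noindent
2.\ \emph{The component $X$.}
Substituting $\tilde u_{\tilde t}=\tilde u_{\tilde x_j\tilde x_j}-\tilde u_{\tilde x}U$ turns~\eqref{eq:Main} into
\begin{gather}\label{eq:Reduced}
LU=\tilde u_{\tilde x}(LX-T_tU)+(T_tE_{jk}-\nabla X^j\cdot\nabla X^k)\,\tilde u_{\tilde x_j\tilde x_k}.
\end{gather}
Since $\Phi$ maps time slices of graphs to time slices, at a fixed point $p$ is determined by~$\tilde u_{\tilde x}$ alone.
By~(a) and~(b), we can give the derivatives~$\tilde u_{\tilde x_j\tilde x_k}$ arbitrary small increments,
keeping~$\tilde u_{\tilde x}$ and adjusting~$\tilde u_{\tilde t}$.
Nothing else in~\eqref{eq:Reduced} changes, so their coefficients vanish:
\[
(X_x+X_up)(X_x+X_up)^{\mathsf T}=T_tE.
\]
By density this holds for all~$p$.
Then $X_up$ is a bounded function of~$p$, which forces $X_u=0$.
It follows that $T_t>0$ and $X_{x_i}\cdot X_{x_j}=T_tE_{ij}$.
Differentiating with respect to~$x_k$ shows that $c_{ijk}=X_{x_i}\cdot X_{x_jx_k}$ is skew in~$(i,j)$.
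It is also symmetric in~$(j,k)$, so $c_{ijk}=-c_{jki}=c_{kij}=-c_{ijk}$.
As the vectors~$X_{x_i}$ form a basis, $X_{x_jx_k}=0$. Therefore
\[
X=\rho^{-1}Ox+b,\quad\mbox{where}\quad \rho=T_t^{-1/2},\quad O=O(t)\in{\rm O}(n),\quad b=b(t).
\]

\noindent
3.\ \emph{The component $U$.}
Now $LX=X_t+X_xu$ and $\tilde u_{\tilde x}X_x=U_x+U_up$, so~\eqref{eq:Reduced} reads
\[
LU=(U_x+U_up)w,\quad\mbox{where}\quad w=w(t,x,u):=X_x^{-1}(X_t+X_xu-T_tU).
\]
By~\eqref{eq:LF}, this is a polynomial identity in~$p$. Its terms of degrees two, one and zero give
\begin{gather}\label{eq:Split}
U_{uu}=0,\qquad -2U_{x_iu}=w^iU_u,\qquad U_t+U_xu-U_{x_ix_i}=U_xw.
\end{gather}
The matrix~$U_u$ is invertible because $T_u=0$ and $X_u=0$.
The first two equations thus imply $w_u=0$, that is, $U_u=X_x/T_t=\rho O$.
This matrix does not depend on~$x$, so the second equation yields $w=0$, that is,
\[
U=\rho^2(X_t+X_xu)=\rho Ou+(\rho O_t-\rho_tO)x+\rho^2b_t.
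\]

\noindent
4.\ \emph{Dependence on $t$.}
The third equation in~\eqref{eq:Split} becomes
\[
2\rho O_tu+(\rho O_{tt}-\rho_{tt}O)x+(\rho^2b_t)_t=0.
\]
Hence $O$ is constant, $\rho=\gamma t+\delta$, and $\rho^2b_t$ is a constant vector~$\mu$.
Integrating $T_t=\rho^{-2}$ and $b_t=T_t\mu$ gives $T=(\alpha t+\beta)/\rho$ with $\alpha\delta-\beta\gamma=1$ and $b=T\mu+\nu$.
This is~\eqref{eq:Group}.

\medskip\noindent
5.\ \emph{Sufficiency.}
For a transformation~\eqref{eq:Group}, with $\rho=\gamma t+\delta$, and any function~$u$ we have
\[
\nabla T=0,\quad LT=\rho^{-2},\quad LX=\rho^{-2}U,\quad \nabla X^j\cdot\nabla X^k=\rho^{-2}E_{jk},\quad LU=\rho O\,Lu.
\]
Then~\eqref{eq:Main} says that $\tilde u_{\tilde t}+\tilde u_{\tilde x}\tilde u-\tilde u_{\tilde x_j\tilde x_j}=\rho^3O\,Lu$,
so the transformation is a symmetry.

\medskip\noindent
6.\ \emph{Generators.}
The reflection and the flows of the basis fields of~$\mathfrak g$ are of the form~\eqref{eq:Group}.
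In particular, the flows of $\Pi$, $D$ and~$P^t$ with parameter~$\epsilon$ have $O=E$, $\mu=\nu=0$ and
$(\alpha,\beta,\gamma,\delta)$ equal to $(1,0,-\epsilon,1)$, $(e^\epsilon,0,0,e^{-\epsilon})$ and $(1,\epsilon,0,1)$, respectively.
Conversely, write a symmetry in the form~\eqref{eq:Group} with $\rho>0$ on its domain, as above.
After a time shift the domain meets the hyperplane $t=0$, and then $\delta>0$.
The flows of $\Pi$, $D$ and~$P^t$ with parameters $-\gamma/\delta$, $-\ln\delta$ and~$\beta/\delta$, applied in this order,
send $(t,x,u)$ to $(T,x/\rho,\rho u-\gamma x)$.
To reach~\eqref{eq:Group}, apply $(t,x,u)\mapsto(t,Ox,Ou)$ and then the flows of the fields~$G^i$ and~$P^i$ with parameters~$\mu_i$ and~$\nu_i$.
Finally, $O$ is a product of rotations in coordinate planes, which come from the fields~$J^{ij}$,
and possibly the matrix ${\rm diag}(-1,1,\dots,1)$.
\end{proof}

When composed as rational maps (cf.~\cite{kova2023}), the transformations~\eqref{eq:Group} form a Lie group.
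The case $n=2$ of the next statement is \cite[Corollary~2]{kont2019}.

\begin{corollary}
The group of connected components of~$G$ is $\mathbb Z_2$ for even~$n$ and trivial for odd~$n$.
\end{corollary}

\begin{proof}
The parameter space ${\rm SL}(2,\mathbb R)\times{\rm O}(n)\times\mathbb R^{2n}$ has two components, distinguished by $\det O$.
A transformation~\eqref{eq:Group} determines its parameters exactly up to the simultaneous sign change of $(\alpha,\beta,\gamma,\delta,O)$,
which multiplies $\det O$ by~$(-1)^n$.
\end{proof}

\begin{corollary}
The maximal Lie invariance algebra of the system~\eqref{eq:Burgers} is~$\mathfrak g$.
\end{corollary}

\begin{proof}
The basis fields of~$\mathfrak g$ generate symmetries by Steps~5 and~6.
Conversely, near any point the flow of a Lie symmetry vector field consists of transformations~\eqref{eq:Group} with $\rho>0$.
Their parameters depend smoothly on the flow parameter, being recovered from
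$\rho=T_t^{-1/2}$, $\alpha t+\beta=\rho T$, $O=\rho X_x$ and $T\mu+\nu=X-X_xx$.
Differentiating~\eqref{eq:Group} at the identity gives an element of~$\mathfrak g$.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

The proof is short because the same scalar operator~$L$ acts on all components of~$u$.
By~\eqref{eq:LF}, the derivative~$u_t$ and all second derivatives of~$u$ drop out of the identity~\eqref{eq:Main},
while the second derivatives of~$\tilde u$ enter it linearly, with the Gram matrix of~$\nabla T$ and~$\nabla X^j$ as coefficients.
This gives at once $T=T(t)$ and that $X$ is a time-dependent similarity of the $x$-space.
What remains is the three equations~\eqref{eq:Split}.
Continuous and discrete symmetries are found together, the reflection arising simply from the second component of~${\rm O}(n)$,
and the algebra from which the algebraic method starts appears at the end as a by-product.

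\begin{thebibliography}{99}\itemsep=0ex
\footnotesize

\bibitem{blum1990}
Bluman G.,
Simplifying the form of Lie groups admitted by a given differential equation,
{\it J.~Math. Anal. Appl.} {\bf 145} (1990), 52--62.

\bibitem{cole1951}
Cole J.D.,
On a quasi-linear parabolic equation occurring in aerodynamics,
{\it Quart. Appl. Math.} {\bf 9} (1951), 225--236.

\bibitem{deve2019}
De Vecchi F.C., Morando P. and Ugolini S.,
Symmetries of stochastic differential equations using Girsanov transformations,
2019, arXiv:1907.10332.

\bibitem{hydo2000}
Hydon P.E.,
How to construct the discrete symmetries of partial differential equations,
{\it Eur. J. Appl. Math.} {\bf 11} (2000), 515--527.

\bibitem{king1998}
Kingston J.G. and Sophocleous C.,
On form-preserving point transformations of partial differential equations,
{\it J.~Phys.~A: Math. Gen.} {\bf 31} (1998), 1597--1619.

\bibitem{kont2019}
Kontogiorgis S., Popovych R.O. and Sophocleous C.,
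Enhanced symmetry analysis of two-dimensional Burgers system,
{\it Acta Appl. Math.} {\bf 163} (2019), 91--128, arXiv:1709.02708.

\bibitem{kont2017}
Kontogiorgis S. and Sophocleous C.,
On the simplification of the form of Lie transformation groups admitted by systems of evolution differential equations,
{\it J.~Math. Anal. Appl.} {\bf 449} (2017), 1619--1636.

\bibitem{kova2023}
Koval S.D. and Popovych R.O.,
Point and generalized symmetries of the heat equation revisited,
{\it J.~Math. Anal. Appl.} {\bf 527} (2023), 127430, arXiv:2208.11073.

\bibitem{nied1972}
Niederer U.,
The maximal kinematical invariance group of the free Schr\"odinger equation,
{\it Helv. Phys. Acta} {\bf 45} (1972), 802--810.

\bibitem{olve1993}
Olver P.J.,
{\it Applications of Lie groups to differential equations}, second edition,
Springer-Verlag, New York, 1993.

\bibitem{orai2001}
O'Raifeartaigh L. and Sreedhar V.V.,
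The maximal kinematical invariance group of fluid dynamics and explosion-implosion duality,
{\it Ann. Physics} {\bf 293} (2001), 215--227, arXiv:hep-th/0007199.

\bibitem{prok2005}
Prokhorova M.,
The structure of the category of parabolic equations,
2005, arXiv:math/0512094.

\bibitem{tami1991}
Tamizhmani K.M. and Punithavathi P.,
Similarity reductions and Painlev\'e property of the coupled higher-dimensional Burgers' equation,
{\it Internat. J. Non-Linear Mech.} {\bf 26} (1991), 427--438.

\end{thebibliography}
\end{document}
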